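# Exponentially strong photon blockade in rings of ground-state atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that induced dipole-dipole interactions can blockade arbitrarily large rings of $N$ two-level atoms, with an error exponentially small in $N$. The result holds for the full master equation, at every fixed spacing below half a wavelength except one. A square pulse on the alternating subradiant mode prepares a $W$ state with infidelity $O(N^{1/4}e^{-\kappa N/2})$, where $\kappa>0$ is explicit. No classical pump can more than double this exponent. Under a continuous saturating drive, multiple excitations and photon coincidences in the driven mode are also exponentially rare. For four atoms at spacing $0.1/k$, the infidelity falls from $4\times10^{-2}$ to below $2\times10^{-5}$.

---

Photon blockade turns a group of atoms into a single two-level system: a pump can add one shared excitation, but not a second. It gives deterministic access to entangled states and to single photons, and is usually obtained with Rydberg levels. Cidrim *et al.* showed that the dipolar interaction between ground-state atoms can be enough [1]. Driving the superradiant mode of a four-atom chain with spacing $d=0.1/k$, where $k=2\pi/\lambda$ is the transition wavenumber, they obtained a fidelity of $0.96$. Their blockade radius was about $1/k$, so the whole sample had to be much smaller than the wavelength.

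Related blockade and antibunching effects have been found in other chains and planar arrays [2,3]. Subradiant modes respond nonlinearly at very low intensity [4], and in the weak-drive limit their light is antibunched when detected in the driven mode [5]. To our knowledge, the best scaling with size is that of Rusconi, Shi and Cirac [6]. They drove the darkest mode of a chain and found numerically a preparation error of about $0.45\,N^{-0.6}$ at $d=\lambda/4$.

Here we replace this power law by an exponential, and prove it. We use a ring, a geometry suggested in Ref. [1] for reducing boundary effects. Rings are known to have single-excitation modes with exponentially small linewidths [7–10], which can be addressed with light carrying orbital angular momentum [11,12]. This linear property does not by itself give a blockade. The level spacing closes as the ring grows, resonances with other modes can occur, and two-excitation states are only polynomially subradiant [13]. We control these effects without truncating the number of excitations. All proofs are in the Supplementary Material.

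We consider an even number $N\ge4$ of atoms fixed on a circle of radius $R$, with nearest-neighbour distance $d=2R\sin(\pi/N)$ and dipoles normal to the plane. Let $\Gamma$ be the population decay rate of one atom. Atoms $s$ sites apart have the coupling $f(x_s)$, with [14]

$$
f(x)=-\frac{3\Gamma}{4}e^{ix}\Big(\frac1x+\frac{i}{x^2}-\frac1{x^3}\Big),\qquad x_s=2kR\sin\frac{\pi s}{N}.
$$

The spin waves $b_m=N^{-1/2}\sum_je^{-iq_mj}\sigma_j^-$, with $q_m=2\pi m/N$ and $m$ defined modulo $N$, have complex energies

$$
E_m=-\frac{i\Gamma}{2}+\sum_{s=1}^{N-1}f(x_s)e^{iq_ms}\equiv\Delta_m-\frac{i\Gamma_m}{2}=E_{-m}.\tag{1}
$$

The pump drives the alternating mode $B=b_{N/2}$, whose linewidth we call $\gamma=\Gamma_{N/2}$, at the detuning $\Delta_{N/2}$. A transverse-magnetic Bessel beam of order $N/2$ has the required phase pattern. In the Markov and rotating-wave approximations ($\hbar=1$),

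$$
\dot\rho=-i(K\rho-\rho K^\dagger)-i[V,\rho]+\sum_m\Gamma_mb_m\rho\,b_m^\dagger,\tag{2}
$$

$$
K=K_0-\frac{i\gamma}{2}\hat n,\qquad K_0=\sum_m\varepsilon_mb_m^\dagger b_m,\qquad V=\frac\Omega2(B+B^\dagger).
$$

Here $\varepsilon_m=E_m-E_{N/2}$, $\hat n$ counts the excitations, and $\Omega$ is $\sqrt N$ times the single-atom Rabi frequency. The pump couples the ground state $|G\rangle$ to $|W\rangle=B^\dagger|G\rangle$, which is exactly the $N$-atom $W$ state up to local signs.

Two sums over the other modes ($m\ne N/2$, marked by a prime) govern the blockade:

$$
\Lambda={\sum_m}'\frac1{|\varepsilon_m|},\qquad A={\sum_m}'\frac{\Gamma_m-\gamma}{4|\varepsilon_m|^2}.\tag{3}
$$

The first bounds the amplitude of doubly excited states, and the second gives the loss they cause.

We first apply a square pulse of duration $T=\pi/\Omega$ to $|G\rangle$. Let $\mathcal F=\langle W|\rho(T)|W\rangle$. Let $\mathcal F_0\le\mathcal F$ be the probability of reaching $|W\rangle$ without emitting a photon, which is the figure of merit of Ref. [6]. For any $N$ and $d$ such that $\xi\equiv\gamma/\Omega+\Omega\Lambda\le1/2$,

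$$
\Big|\,1-\mathcal F_0-\frac\pi2\Big(\frac\gamma\Omega+A\Omega\Big)\Big|\le10\,\xi^2.\tag{4}
$$

The term $\gamma/\Omega$ comes from the decay of $|W\rangle$, and the term $A\Omega$ from the radiation of virtual pairs.

Equation (4) already gives a large gain with the atom number and spacing of Ref. [1]. For a square with $kd=0.1$,

$$
\varepsilon_0=4f(x_1)\simeq(2985-2.0\,i)\Gamma,\qquad \varepsilon_{\pm1}=2f(x_1)-2f(x_2)\simeq(967.5-0.002\,i)\Gamma,
$$

and $\gamma\simeq\frac{3}{140}(kd)^4\Gamma=2.14\times10^{-6}\Gamma$. Hence $\Lambda\simeq2.40\times10^{-3}/\Gamma$ and $A\simeq1.14\times10^{-7}/\Gamma$. With $\Omega=0.3\,\Gamma$, Eq. (4) gives $1-\mathcal F<2\times10^{-5}$. This is 2000 times below the error of the superradiant protocol, at the cost of a longer pulse, $T\simeq10/\Gamma$.

We now let $N$ grow at fixed $d<\lambda/2$. We exclude the single spacing $d_c\simeq0.241\lambda$ at which the band edge of a straight chain becomes flat [15]. For $d>d_c$, which includes $\lambda/4\le d<\lambda/2$, every even $N$ is called *admissible*. For $d<d_c$, another guided mode may be degenerate with $|W\rangle$. The admissible $N$ are then those that avoid this degeneracy according to Eq. (S8), and they include at least one of any two consecutive even numbers.

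For large admissible $N$, with $z=2d/\lambda$,

$$
\gamma=\frac{3\Gamma\,e^{-\kappa N}\,[1+o(1)]}{\sqrt{2\pi N}\,(1-z^2)^{3/4}},\qquad \kappa=\operatorname{arccosh}\frac1z-\sqrt{1-z^2},\tag{5}
$$

$$
\Lambda=O(N^2/\Gamma),\qquad A\asymp N/\Gamma,\qquad \Gamma_m\ge\gamma/3\ \text{ for all } m.\tag{6}
$$

The symbol $\asymp$ means equality up to factors bounded above and below. Implied constants may depend on $d$, but not on $N$.

Choose $\Omega=\sqrt{\gamma/A}$. Then $\xi^2=O(N^3\gamma/\Gamma)$ is negligible in Eq. (4), and we obtain our main result:

$$
\boxed{\;1-\mathcal F\;\le\;1-\mathcal F_0=\pi\sqrt{\gamma A}\,[1+o(1)]\;\asymp\;N^{1/4}e^{-\kappa N/2}.\;}\tag{7}
$$

At $d=\lambda/4$, the spacing of the power-law fit in Ref. [6], $\kappa\simeq0.451$. Once the pump is off, $|W\rangle$ emits exactly one photon. Equation (7) therefore also bounds the probability that a cycle yields any other number of scattered photons, counted over all directions.

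An exponential law is the best possible on this ring. Allow arbitrary time-dependent Rabi frequencies and detunings on each atom, of any strength and duration. For large $N$, every such protocol has

$$
1-\mathcal F\ge c\,N^{-7/2}e^{-\kappa N}\tag{8}
$$

for some $c>0$. The optimal exponent thus lies between $\kappa/2$ and $\kappa$. We do not determine it within this interval.

The blockade also holds under continuous driving. Fix any $\zeta=\Omega/\gamma>0$, which may be far above saturation. For large admissible $N$, every stationary state of Eq. (2) satisfies

$$
\langle W|\rho|W\rangle=\frac{\zeta^2}{1+2\zeta^2}+O(\sqrt{\gamma\Lambda}),\qquad\langle\hat n(\hat n-1)\rangle=O(\gamma\Lambda),\tag{9}
$$

with constants that also depend on $\zeta$. The leading term is the saturation curve of one two-level atom.

A detector matched to a spatial mode of angular momentum $N/2$ sees a scattered field proportional to $B$. Its intensity correlation obeys

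$$
g^{(2)}_l(0)=\frac{\langle B^{\dagger2}B^2\rangle}{\langle B^\dagger B\rangle^2}=O(N^{3/2}e^{-\kappa N}),\tag{10}
$$

and the fraction of photons emitted through the other $b_m$ obeys the same bound. The atomic pair correlation used in Ref. [1] to define the blockade radius satisfies

$$
\frac{\langle\hat n_i\hat n_j\rangle}{\langle\hat n_i\rangle\langle\hat n_j\rangle}=O(N^{7/2}e^{-\kappa N})\qquad\text{for all }i\ne j.\tag{11}
$$

The blockade therefore spans the whole ring, whose diameter $\simeq Nd/\pi$ is unbounded.

These results have practical limits. First, the optimal pulse is exponentially long, although Eq. (4) also covers shorter pulses with larger errors. Second, Eq. (10) concerns mode-resolved detection, and unfiltered zero-delay coincidences need not be suppressed [5]. Third, we assume pinned atoms and an exact pump pattern, whereas motion and vacancies limit present experiments on subradiant spin waves [16]. If each atom has an additional independent decay rate $\gamma'$, Eq. (4) holds with $\gamma\to\gamma+\gamma'$ and with $\Lambda$ and $A$ unchanged. The exponential gain then stops when $\gamma$ reaches $\gamma'$.

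In conclusion, photon blockade with ground-state atoms requires neither a subwavelength sample nor large near-field shifts. On a ring, the linewidth of the driven mode closes exponentially while its separation from the other modes closes only polynomially. The ring then acts as a two-level system with exponentially small errors, at spacings up to half a wavelength.

---

# Supplementary Material

We set $\Gamma=1$ and $\alpha=kd$. The positive constants $c$ and $C$ are independent of $N$ and may change from line to line.

## Response of the two-excitation manifold

Besides returning $|W\rangle$ to $|G\rangle$, the pump couples it to $|\chi\rangle=B^\dagger|W\rangle$, with $\|\chi\|^2\le2$. We solve $K_0|\eta\rangle=|\chi\rangle$ by treating the excitations as hard-core bosons, as in the $T$-matrix approach to arrays [17].

Let $a_m$ be the bosonic counterparts of the $b_m$, and set

$$
S={\sum_m}'\frac1{\varepsilon_m},\qquad|\eta\rangle=\frac12\Big[S\,a_{N/2}^{\dagger2}-{\sum_m}'\frac{a_m^\dagger a_{-m}^\dagger}{\varepsilon_m}\Big]|0\rangle.
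$$

The coefficients sum to zero. No site is therefore doubly occupied, and $|\eta\rangle$ is a state of the atoms.

On such states, $K_0$ acts as $\sum_m\varepsilon_ma_m^\dagger a_m$ followed by the removal of doubly occupied sites. The first step gives

$$
-{\sum_m}'a_m^\dagger a_{-m}^\dagger|0\rangle=a_{N/2}^{\dagger2}|0\rangle-\sum_{\text{all }m}a_m^\dagger a_{-m}^\dagger|0\rangle.
$$

The last sum contains only doubly occupied sites, so the second step leaves $|\chi\rangle$. We also have $\|\eta\|^2=\frac12\big(|S|^2+\sum'|\varepsilon_m|^{-2}\big)$ and $[B,B^\dagger]=1-2\hat n/N\le1$. Hence

$$
K_0|\eta\rangle=|\chi\rangle,\qquad B|\eta\rangle=S|W\rangle,\qquad\|\eta\|\le\Lambda,\qquad\|B^\dagger\eta\|^2\le2\Lambda^2.\tag{S1}
$$

Note that $\operatorname{Im}S=2A$. Replacing $\varepsilon_m$ by $\varepsilon_m^*$ gives a vector $|\eta'\rangle$ with $K_0^\dagger|\eta'\rangle=|\chi\rangle$ and the same bounds.

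## Error of the square pulse

Let $H=K+V$ and $\psi(t)=e^{-iHt}|G\rangle$. Expanding Eq. (2) in quantum jumps gives $\rho(T)\ge|\psi(T)\rangle\langle\psi(T)|$, so $\mathcal F\ge\mathcal F_0=|\langle W|\psi(T)\rangle|^2$. Since all $\Gamma_m\ge0$, both $e^{-iHt}$ and $e^{iH^\dagger t}$ are contractions for $t\ge0$.

The ideal Rabi oscillation is $u=u_0|G\rangle+u_1|W\rangle$, with $u_0=\cos(\Omega t/2)$ and $u_1=-i\sin(\Omega t/2)$. We compare $\psi$ with $v=u-\frac\Omega2u_1|\eta\rangle$. By Eq. (S1), the residual $r=i\dot v-Hv$ is exactly

$$
r=u_1\Big(\frac{i\gamma}2+\frac{\Omega^2S}4\Big)|W\rangle+\frac{\Omega^2}4\big(u_1B^\dagger-u_0\big)|\eta\rangle-\frac{i\gamma\Omega}2u_1|\eta\rangle.
$$

Therefore $\|r\|\le\frac\gamma2|u_1|(1+\Omega\Lambda)+\frac{\sqrt3}4\Omega^2\Lambda$. Using $\int_0^T|u_1|\,dt=2/\Omega$ and $\Omega\Lambda\le1/2$, we get

$$
\int_0^T\|r\|\,dt\le\tfrac32\,\xi.\tag{S2}
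$$

Let $\phi(t)=e^{iH^\dagger(T-t)}u(T)$. It solves $i\dot\phi=H^\dagger\phi$, and we compare it with $v'=u-\frac\Omega2u_1|\eta'\rangle$. The residual of $v'$ also obeys Eq. (S2). Moreover $\|v'-u\|\le\Omega\Lambda/2$ at all times, including $t=T$. Hence

$$
\|\phi(t)-u(t)\|\le\Omega\Lambda+\tfrac32\xi\le\tfrac52\xi.
$$

Since $v(0)=\psi(0)$ and $\langle u(T)|v(T)\rangle=1$, Duhamel's formula gives

$$
\mathcal A\equiv\langle u(T)|\psi(T)\rangle=1+i\int_0^T\langle\phi|r\rangle\,dt.
$$

In particular $|\mathcal A-1|\le\frac32\xi$. Replacing $\phi$ by $u$ changes the integral by at most $\frac{15}4\xi^2$. With $\int_0^T|u_1|^2dt=\pi/2\Omega$, we find

$$
\Big|\mathcal A-1+\frac{\pi\gamma}{4\Omega}-\frac{i\pi\Omega S}8\Big|\le\tfrac{15}4\xi^2.
$$

Finally, $\mathcal F_0=|\mathcal A|^2=1+2\operatorname{Re}(\mathcal A-1)+|\mathcal A-1|^2$. The total remainder is at most $(\frac{15}2+\frac94)\xi^2<10\xi^2$, which proves Eq. (4).

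## Linewidths of a large ring

Write $-2\operatorname{Im}f$ as an angular average of plane waves weighted by the dipole pattern, and use the Jacobi–Anger expansion. This gives a Bessel representation of the kind known for rings [10]:

$$
\Gamma_m=\sum_{l\equiv m\ (\mathrm{mod}\ N)}w_l,\qquad w_l=\frac{3N}4\int_0^\pi\sin^3\vartheta\;J_l(kR\sin\vartheta)^2\,d\vartheta.\tag{S3}
$$

Let $\kappa(z)$ be the decreasing function in Eq. (5). We use two standard facts [18]:

- Kapteyn's inequality, $|J_l(lz)|\le e^{-l\kappa(z)}$ for $0<z\le1$.
- Debye's formula, $J_l(lz)=(2\pi l\sqrt{1-z^2})^{-1/2}e^{-l\kappa(z)}[1+O(1/l)]$, uniformly for $z$ in compact subsets of $(0,1)$.

For $l=N/2$ we have $kR/l=z+O(N^{-2})$, with $z=\alpha/\pi$. Since $z\kappa'(z)=-\sqrt{1-z^2}$, Laplace's method at $\vartheta=\pi/2$ gives

$$
w_{N/2}=\frac{3N}4\,\frac{e^{-\kappa N}}{\pi N\sqrt{1-z^2}}\Big(\frac{2\pi}{N\sqrt{1-z^2}}\Big)^{1/2}[1+o(1)].
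$$

The terms with $|l|\ge3N/2$ sum to $O(Ne^{-3\kappa N})$. Thus $\gamma=2w_{N/2}[1+o(1)]$, which is Eq. (5). Kapteyn's inequality also shows that, for fixed $\delta>0$,

$$
\Gamma_m=O(e^{-cN})\qquad\text{when }\alpha+\delta\le q_m\le\pi.\tag{S4}
$$

Next we bound $\Gamma_m\ge w_m$ from below for $0\le m\le N/2$. The continued fraction for $J_{l+1}/J_l$ gives $0<J_{l+1}(x)<J_l(x)$ for $0<x\le l$. If $m\ge kR$, it follows that $w_m\ge w_{N/2}\ge\gamma/3$ for large $N$.

If $1\le m<kR$, keep only the part of the integral where $x=kR\sin\vartheta$ lies in $[m-\frac12,m]$. There $x^{-m}J_m(x)$ is decreasing, so $J_m(x)\ge J_m(m)/2\ge c\,m^{-1/3}$ [18]. This gives $w_m\ge cN^{-4}\gg\gamma$. For $m=0$, the interval $[\frac12,1]$ gives the same bound. Hence $\Gamma_m\ge\gamma/3$ for all $m$.

## Level spacings of a large ring

By symmetry we take $0\le q_m\le\pi$. We compare the ring with the straight chain,

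$$
E(q)=-\frac i2+2\sum_{s\ge1}f(\alpha s)\cos qs,\qquad e(q)=E(q)-E(\pi).
$$

This function is continuous for $q\neq\alpha$. Its decay rate $-2\operatorname{Im}E(q)$ equals $\frac{3\pi}{4\alpha}(1+q^2/\alpha^2)$ for $q<\alpha$ and vanishes for $q>\alpha$ [8].

**Zeros of the chain dispersion.** For $q>\alpha$,

$$
E(q)=\frac3{4\alpha^3}\Big[h+\alpha^2\ln(2\cos\alpha-2\cos q)\Big],\qquad h=2\sum_{s\ge1}\cos qs\Big(\frac{\cos\alpha s}{s^3}+\frac{\alpha\sin\alpha s}{s^2}\Big).
$$

Here $\partial_\alpha h=-\alpha\ln(2\cos\alpha-2\cos q)$ and $h|_{\alpha=0}=-\int_0^\infty t\ln(1-2e^{-t}\cos q+e^{-2t})\,dt$. Subtract the value at $q=\pi$ and expand the logarithms in $y=(1+\cos q)/(1+\cos\alpha)\in[0,1)$. The result is

$$
e(q)=\frac3{4\alpha^3}\sum_{p\ge1}\frac{\mu_p-\alpha^2}{p}\,y^p,\tag{S5}
$$

$$
\mu_p=\int_0^\infty t\Big(\frac{1+\cos\alpha}{1+\cosh t}\Big)^pdt+\int_0^\alpha t\Big(\frac{1+\cos\alpha}{1+\cos t}\Big)^pdt.
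$$

The $\mu_p$ decrease strictly to zero. The sign of $\mu_1-\alpha^2$ is that of

$$
2\ln2+\int_0^\alpha\frac{t\,dt}{1+\cos t}-\frac{\alpha^2}{1+\cos\alpha}.
$$

This expression is strictly decreasing in $\alpha$. It is positive at $0$ and negative at $\pi/2$. Its zero $\alpha_c\simeq0.483\pi$ defines $d_c$.

If $\alpha>\alpha_c$, all coefficients in Eq. (S5) are negative. If $\alpha<\alpha_c$, they are positive up to some $p_0$ and nonpositive afterwards. Then $y^{-p_0-1/2}e$ has a strictly negative derivative in $y$ and runs from $+\infty$ to $-\infty$. So $e$ has exactly one zero $q_*$ in $(\alpha,\pi)$, and it is simple.

Fix $0<\delta<\frac12\min(\alpha,\pi-\alpha)$, with $\alpha+\delta<q_*$ when $q_*$ exists. On $[\alpha+\delta,\pi]$ we have shown that

$$
|e(q)|\ge c\,(\pi-q)^2\times\begin{cases}1,&\alpha>\alpha_c,\\|q-q_*|,&\alpha<\alpha_c.\end{cases}\tag{S6}
$$

**Guided modes, $q_m\ge\alpha+\delta$.** We claim that

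$$
\varepsilon_m=e(q_m)+O(N^{-3/2})\,(\pi-q_m)^2.\tag{S7}
$$

Let $L=N^{1/10}$ and $\bar s=\min(s,N-s)$. Take a smooth cutoff $\Theta$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Split the sum in Eq. (1) into a head weighted by $\Theta(\bar s/L)$ and a tail.

The tail has the form $\sum_sg(s)e^{i\varphi(s)}$, with $\varphi=x_s+q_ms$. The amplitude vanishes for $\bar s\le L$ and obeys $|g^{(j)}|\le C_j\bar s^{-1-j}$. For large $N$ the phase obeys $\varphi'\in[\delta/2,2\pi-\delta/2]$, and $|\varphi^{(j)}|\le C_jN^{1-j}$ for $j\ge2$. Insert

$$
e^{i\varphi(s)}=\frac{e^{i\varphi(s+1)}-e^{i\varphi(s)}}{e^{i[\varphi(s+1)-\varphi(s)]}-1}
$$

and sum by parts. There are no boundary terms, and the new amplitude obeys the same bounds with one more factor $1/\bar s$. After $p$ repetitions the tail is $O(L^{-p})$. Taking $p=40$ makes it $O(N^{-4})$. The same argument bounds the tail of the chain sum. Since $\pi-q_m\ge2\pi/N$ for $m\neq N/2$, both tails fit within the error of Eq. (S7).

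In the head, $x_s=\alpha s+O(s^3/N^2)$, so $|f(x_s)-f(\alpha s)|\le Cs^2/N^2$. Also $|\cos qs-\cos\pi s|\le s^2(\pi-q)^2/2$. Summing over $s\le2L$ gives an error $CL^5N^{-2}(\pi-q_m)^2$, which proves Eq. (S7). The same estimates give $E_{N/2}\to E(\pi)$.

For $\alpha<\alpha_c$ we call an even $N$ admissible if

$$
\operatorname{dist}\Big(\frac{Nq_*}{2\pi},\mathbb Z\Big)\ge\frac12\operatorname{dist}\Big(\frac{q_*}\pi,\mathbb Z\Big).\tag{S8}
$$

The right side is positive. By the triangle inequality, at least one of $N$ and $N+2$ is admissible. For admissible $N$ we have $|q_m-q_*|\ge c/N\gg N^{-3/2}$.

In both cases, therefore, $|\varepsilon_m|$ obeys the lower bound (S6) with a smaller constant. Summing $1/|\varepsilon_m|$ gives $O(N^2)$ from the modes near $\pi$, $O(N\ln N)$ from those near $q_*$, and $O(N)$ from the other guided modes.

**Radiating modes, $q_m\le\alpha-\delta$.** For $s\le N/2$ we have $2\alpha s/\pi\le x_s\le\alpha s$. The $x^{-2}$ and $x^{-3}$ terms of Eq. (1) are thus bounded, and converge uniformly to those of the chain. Up to $O(1/N)$, the $1/x$ term is $-\frac34(X_++X_-)$, where

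$$
X_\pm=\sum_{s=1}^{N/2}\frac{e^{i\varphi_\pm(s)}}{x_s},\qquad\varphi_\pm=x_s\pm q_ms.
$$

The derivatives $\varphi_\pm'$ are monotone, and $|\varphi_\pm''|\asymp s/N^2$. We use two classical estimates [19], combined with partial summation.

(a) The Kusmin–Landau inequality states that $\sum e^{i\varphi}=O(1/\nu)$ on an interval where $\varphi'$ is monotone and at distance at least $\nu$ from $2\pi\mathbb Z$. Such an interval starting at $s_0$ contributes $O(1/\nu s_0)$ to $X_\pm$.

(b) Van der Corput's inequality states that $\sum e^{i\varphi}=O(\ell\nu^{1/2}+\nu^{-1/2})$ on an interval of length $\ell$ where $|\varphi''|\asymp\nu$. Summing over dyadic intervals, the terms with $s>s_0$ contribute $O(N^{-1/2}+Ns_0^{-3/2})$ to $X_\pm$.

By (b), the terms with $s>N^{3/4}$ contribute $O(N^{-1/8})$. For $s\le N^{3/4}$ we have $\varphi_\pm'=\alpha\pm q_m+o(1)$. By (a), the terms with $s_0<s\le N^{3/4}$ then contribute $O(1/\delta s_0)$. For fixed $s_0$, the remaining terms converge to those of the chain. Hence $E_m-E(q_m)\to0$ uniformly, and these modes have $\Gamma_m\asymp1$ and $|\varepsilon_m|\asymp1$.

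**Modes near the light line, $|q_m-\alpha|<\delta$.** In this paragraph the constants do not depend on $\delta$. By (a), $X_+=O(1)$. Put $\nu=|q_m-\alpha|$ and $s_0=c_0\min(1/\nu,N^{2/3})$, with $c_0$ a small constant.

For $s\le s_0$ we have $|\varphi_-|\le\nu s+Cs^3/N^2\le1$. These terms contribute at least $(\ln s_0)/2\alpha$ to $\operatorname{Re}X_-$. By (b), the terms with $s>c_0N^{2/3}$ contribute $O(1)$. Intermediate terms exist only if $\nu>N^{-2/3}$. For them $|\varphi_-'|\ge\nu/2$, so by (a) they contribute $O(1/\nu s_0)=O(1)$. Thus

$$
\operatorname{Re}\varepsilon_m\le-\frac3{8\alpha}\ln\min(1/\delta,N^{2/3})+C.
$$

Choosing $\delta$ small enough ensures $|\varepsilon_m|\ge1$ for all these modes at large $N$.

**Bounds on $\Lambda$ and $A$.** The last two groups of modes contribute $O(N)$ to $\Lambda$, so $\Lambda=O(N^2)$. In $A$, the guided modes and the terms proportional to $\gamma$ are exponentially small, by Eqs. (S4) and (5). The other terms are nonnegative. They sum to at most $C\sum_m\Gamma_m=CN$, and the radiating modes alone give at least $cN$. This completes the proof of Eq. (6).

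## Number of excitations in the steady state

For a stationary state and any operator $X$,

$$
0=\Big\langle i(K^\dagger X-XK)+i[V,X]+\sum_m\Gamma_mb_m^\dagger Xb_m\Big\rangle.\tag{S9}
$$

The emission-rate operator $\hat I=\sum_m\Gamma_mb_m^\dagger b_m$ obeys $\hat I\ge\gamma B^\dagger B$ and $\hat I\ge\gamma\hat n/3$. Let $\Pi_n$ project on $n$ excitations, and define

$$
P_n=\langle\Pi_n\rangle,\qquad I_n=\langle\Pi_n\hat I\rangle,\qquad P_W=\langle W|\rho|W\rangle.
$$

For the other single-excitation modes, set $P'=P_1-P_W$ and $I'=I_1-\gamma P_W\ge\gamma P'/3$. Finally, let $M=3\zeta^2$.

Taking $X=\sum_{n'\ge n}\Pi_{n'}$ in Eq. (S9) gives

$$
I_n=-\Omega\operatorname{Im}\langle\Pi_{n-1}B\,\Pi_n\rangle\le\Omega\sqrt{P_{n-1}I_n/\gamma}.\tag{S10}
$$

Since $P_{n-1}\le3I_{n-1}/[(n-1)\gamma]$, it follows that

$$
I_n\le\frac{M}{n-1}\,I_{n-1}\qquad(n\ge2).\tag{S11}
$$

Now take $X=Q\equiv1-|G\rangle\langle G|-|W\rangle\langle W|$. This gives

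$$
\Phi\equiv-\Omega\operatorname{Im}\langle\chi|\rho|W\rangle=I'+\sum_m\Gamma_m\langle W|b_m\rho\,b_m^\dagger|W\rangle\ge I'.
$$

In the equality of Eq. (S10) for $n=2$, split $\Pi_1$ into $|W\rangle\langle W|$ and its complement. Then

$$
I_2\le\Phi+\Omega\sqrt{P'I_2/\gamma}\le\Phi+\sqrt{M\Phi I_2},\qquad\text{so}\qquad I_2\le(2+M)\Phi.\tag{S12}
$$

To bound $\Phi$, take $X=|W\rangle\langle\eta'|$. By Eq. (S1),

$$
i(K^\dagger X-XK)=-\tfrac32\gamma X-i|W\rangle\langle\chi|,\qquad\|[V,X]\|\le\sqrt3\,\Omega\Lambda.
$$

By the Cauchy–Schwarz inequality, the last term of Eq. (S9) is at most $\Lambda\sqrt{I_2I_3}$ in modulus. With Eqs. (S11) and (S12),

$$
\Phi\le\Omega\Lambda\Big(\tfrac32\gamma+\sqrt3\,\Omega\Big)+\Omega\Lambda\sqrt{M/2}\,(2+M)\,\Phi.
$$

Since $\Omega\Lambda=\zeta\gamma\Lambda\to0$, the last term can be absorbed on the left, and $\Phi=O(\gamma^2\Lambda)$. Equation (S11) gives $I_n\le I_2M^{n-2}/(n-1)!$ for $n\ge2$. Therefore

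$$
I'+\sum_{n\ge2}I_n=O(\gamma^2\Lambda),\qquad\langle\hat n(\hat n-1)\rangle\le\frac{3e^MI_2}{\gamma}=O(\gamma\Lambda),\qquad\langle Q\rangle=O(\gamma\Lambda).\tag{S13}
$$

It remains to find $P_W$. For $X=|G\rangle\langle W|$, Eq. (S9) reads

$$
0=-\frac\gamma2\langle X\rangle+\frac{i\Omega}2\big(P_W-P_0-\langle\chi|\rho|G\rangle\big)+O(\sqrt{I_1I_2}).
$$

Here $|\langle\chi|\rho|G\rangle|\le\sqrt{2P_2}$ and $I_1=O(\gamma)$, so $\langle X\rangle=i\zeta(P_W-P_0)+O(\sqrt{\gamma\Lambda})$. Equation (S10) for $n=1$ then gives $P_W=\zeta^2(P_0-P_W)+O(\sqrt{\gamma\Lambda})$. Together with $P_0=1-P_W-\langle Q\rangle$, this proves Eq. (9).

Equation (10) follows from $B^{\dagger2}B^2\le\hat n(\hat n-1)$ and $\langle B^\dagger B\rangle\ge P_W$. The bound on emission through the other modes is the first part of Eq. (S13). Equation (11) follows from $\hat n_i\hat n_j\le\hat n(\hat n-1)$ and $\sqrt{\langle\hat n_i\rangle}\ge\sqrt{P_W/N}-\sqrt{\langle Q\rangle}$.

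## Lower bound for an arbitrary pump

Replace the pump and its detuning by any piecewise continuous sum of single-atom Hamiltonians. Extend the evolution to $t<0$ by $\rho=|G\rangle\langle G|$ with no pump. We may assume $1-\mathcal F\le c_1^2/N^2$ for a small constant $c_1$, since otherwise Eq. (8) is immediate.

The pump-free generator has norm at most $CN^2$ on operators equipped with the trace norm. The pump alone generates product unitaries. Set $\tau=c_1/N^3$. In the interaction picture of the pump, one sees that for $T-\tau\le t\le T$ the state $\rho(t)$ is within $Cc_1/N$, in trace norm, of a product-unitary image of $|W\rangle$. Its largest eigenvalue $1-\epsilon(t)>1/2$ is therefore simple, and the corresponding eigenvector $\psi$ is equally close to that image.

Let $\varrho_j$ be the reduced state of atom $j$ in $\psi$. The sum $\sum_j\det\varrho_j$ is invariant under product unitaries and equals $1-1/N$ for $|W\rangle$. For small $c_1$ it thus stays above $1/2$. Parseval's identity gives, with averages taken in $\psi$,

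$$
\sum_m\big(\langle b_m^\dagger b_m\rangle-|\langle b_m\rangle|^2\big)=\sum_j\big(\langle\hat n_j\rangle-|\langle\sigma_j^-\rangle|^2\big)\ge\sum_j\det\varrho_j\ge\frac12.
$$

The eigenvalue evolves as $-\dot\epsilon=\langle\psi|\dot\rho|\psi\rangle$, to which no Hamiltonian term contributes. Write $\rho=(1-\epsilon)|\psi\rangle\langle\psi|+\epsilon\rho'$, with $\rho'$ a density matrix. Using $\|\hat I\|\le N^2$ and $\Gamma_m\ge\gamma/3$,

$$
\dot\epsilon\ge(1-\epsilon)\sum_m\Gamma_m\big(\langle b_m^\dagger b_m\rangle-|\langle b_m\rangle|^2\big)-N^2\epsilon\ge\frac\gamma{12}-N^2\epsilon.
$$

Integrating over the last interval of length $\tau$ gives $\epsilon(T)\ge c\gamma/N^3$. Since $1-\mathcal F\ge\epsilon(T)$, Eq. (8) follows from Eq. (5).
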